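\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\xx}{\mathbf x}
\newcommand{\cc}{\mathbf c}
\newcommand{\pp}{\mathbf p}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\lap}{\lessapprox}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

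\title[Ill-posedness for periodic Schr\"odinger maps]{Ill-posedness above the scaling critical regularity\\ for periodic Schr\"odinger maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy problem for Schr\"odinger maps from the square torus $\T^2$ into the sphere. On $\R^2$, this problem is known to be well-posed for small data in $H^s$ for all $s\ge1$, where $s=1$ is the scaling critical regularity. We show that the periodic analogue fails, even locally in time and at subcritical regularity: there is $s_0>1$ such that norm inflation occurs at the constant maps in $H^s(\T^2)$ for $1<s<s_0$. For every $s>1$, we also show that small energy does not prevent the $H^s$ norm from growing by an arbitrary factor in an arbitrarily short time. The solutions consist of wave packets whose dispersion is suppressed by waves of lower frequency.
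\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for the Schr\"odinger map equation
\begin{equation}\label{SM}
\begin{cases}
\partial_tu=u\times\Delta u,& t>0,\ x\in\T^2,\\
u(0,x)=u_0(x),& x\in\T^2,
\end{cases}
\end{equation}
where $\T=\R/2\pi\Z$ and $u$ takes values in the unit sphere $\mathbb S^2\subset\R^3$. This is the undamped Landau--Lifshitz equation for an isotropic ferromagnet. We take $u_0$ close in $H^s(\T^2)$ to a constant map, which by rotation may be assumed to be $Q=(0,0,1)$.

If $u$ is a solution and $n$ is a positive integer, then so is
\begin{equation}\label{scal}
u^{(n)}(t,x)=u(n^2t,nx).
\end{equation}
On $\R^2$ this transformation leaves the conserved energy $\frac12\|\nabla u\|_{L^2}^2$ unchanged, so the scaling critical regularity is $s_c=1$. Our purpose is to decide whether \eqref{SM} is locally well-posed in the whole subcritical range $s>s_c$, at least for small data. The answer turns out to be negative.

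We begin with some related problems. In a moving frame, $\nabla u$ solves a cubic Schr\"odinger system with a magnetic potential \cite{CSU}. The cubic Schr\"odinger equation on $\T^2$ is locally well-posed in its whole subcritical range $s>0$ by Bourgain \cite{Bo93}; see Herr and Kwak \cite{HK} for the global theory. Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT} constructed solutions of that equation whose Sobolev norms grow over long times. Maspero and Murgante \cite{MM} obtained such growth for a quasilinear fractional equation on $\T$. Growth in arbitrarily short times, called norm inflation, is typical of supercritical regularities \cite{CCT}. At subcritical regularities, Burq, G\'erard, and Tzvetkov \cite{BGT} showed that the flow map of the cubic equation on the two-sphere can fail to be uniformly continuous. Shen and Wang \cite{SW} proved subcritical norm inflation for the hyperbolic cubic equation on $\T^2$, using a direction in which there is no dispersion. The Laplacian in \eqref{SM} has no such direction.

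We turn to Schr\"odinger maps. The local theory of smooth solutions is due to Sulem, Sulem, and Bardos \cite{SSB}, Ding and Wang \cite{DW}, and McGahagan \cite{McG}. On $\R^2$, Bejenaru \cite{Be} proved local well-posedness for small data in $H^s$, $s>1$. Bejenaru, Ionescu, Kenig, and Tataru \cite{BIKT} proved global well-posedness for small energy. For each $s\ge1$ and sufficiently small energy, they also obtained
\begin{equation}\label{persist}
\sup_{t}\|u(t)-Q\|_{H^s(\R^2)}\lesssim\|u_0-Q\|_{H^s(\R^2)}.
\end{equation}
Li \cite{Li} extended the small data theory to compact K\"ahler targets. For maps from the circle, see \cite{RRS,WZ}. The low regularity problem on tori of higher dimension was taken up by Tu and Zhou \cite{TZ}, whose result gives local well-posedness of \eqref{SM} for $s>\frac{11}6$. We know of no earlier norm inflation result for \eqref{SM} with $s>1$. Table~\ref{tab} compares these results with ours.

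\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
domain & well-posed for small data & norm inflation at $Q$\\
\hline
$\R^2$ & $s\ge1$ \ \cite{Be,BIKT} & for no $s\ge1$\\
\hline
$\T^2$ & $s>11/6$ \ \cite{TZ} & $1<s<s_0$ \ (Theorem~\ref{thm1})\\
\hline
\end{tabular}
\caption{Schr\"odinger maps in $H^s$ in two dimensions}\label{tab}
\end{table}

Our main results are as follows.

\begin{thm}[Norm inflation]\label{thm1}
There is $s_0>1$ with the following property. For every $1<s<s_0$ and $\eps>0$, there are a time $0<t_*<\eps$ and a solution $u\in C^\infty([0,t_*]\times\T^2;\mathbb S^2)$ of \eqref{SM} such that
\[
\|u(0)-Q\|_{H^s}<\eps,\qquad \|u(t_*)-Q\|_{H^s}>\eps^{-1},
\]
and $|u-Q|<\eps$ on $[0,t_*]\times\T^2$.
\end{thm}

\begin{thm}[Growth at small energy]\label{thm2}
For every $s>1$ and $\eps>0$, there are a time $0<t_*<\eps$ and a solution $u\in C^\infty([0,t_*]\times\T^2;\mathbb S^2)$ of \eqref{SM} such that
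\[
\|u(0)-Q\|_{H^1}<\eps,\qquad \|u(t_*)-Q\|_{H^s}>\eps^{-1}\|u(0)-Q\|_{H^s}.
\]
\end{thm}

\begin{rem}
Let $1<s<s_0$ and $t_0>0$. By Theorem~\ref{thm1}, no map from an $H^s$ neighborhood of $Q$ into $C([0,t_0];H^s)$ that agrees with the smooth flow is continuous at $Q$, or even bounded near $Q$. Hence \eqref{SM} is ill-posed in the sense of Hadamard. By Theorem~\ref{thm2}, the periodic version of \eqref{persist} fails for every $s>1$ on every time interval.
\end{rem}

\begin{rem}
The number $s_0$ given by the proof is extremely close to $1$, and we do not determine the sharp threshold. We also do not decide well-posedness at $s=1$, where conservation of energy rules out norm inflation.
\end{rem}

We now describe the proof. In the stereographic coordinate $z=(u_1+iu_2)/(1+u_3)$, the equation reads
\begin{equation}\label{zeq}
i\partial_tz+\Delta z=F(z):=2\rho\,\bar z\,\nabla z\cdot\nabla z,\qquad \rho=(1+|z|^2)^{-1}.
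\end{equation}
Two waves of frequency $K\ll N$ and energy $\mathcal E$ act on a wave of frequency $N$ at the rate $\mathcal EN/K$. So waves of negligible energy, which we call control waves, can change the dispersion relation at frequency $N$. We use them to hold together packets made of about $M^2$ Fourier modes. Four such packets, with frequencies at the vertices of a rectangle, exchange energy $M$ times faster than plane waves of the same energy. Thus an energy of size $M^{-1}$ is enough to run a cascade in unit time. When $M$ is a power of $N$, such data are small in $H^s$ for some $s>1$.

The self-interaction of a packet is stronger than this exchange by a further factor $M$, which causes two difficulties. First, it shifts the packets out of resonance. We compensate with a slow modulation of the control waves, to which the packets remain phase locked. Second, $\|\nabla u\|_{L^\infty}^2$ is of size $M$, so the usual energy estimate for differences loses a factor $e^{CM}$. The main estimate of the paper, Proposition~\ref{prop:lin}, replaces this factor by a power of $M$.

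Several ingredients come from earlier work. Cascades along generically placed rectangles were introduced in \cite{CKSTT}. See Procesi and Procesi \cite{PP} for generic resonant sets, and Chabert \cite{Ch} for a chain of orthogonal steps driven by an external potential. The coupling that holds a packet together is the bright and dark state scheme of Morris and Shore \cite{MS}. Phase locking to a slowly varying drive is known in physics as autoresonance \cite{FF}. The iteration in Section~\ref{sec:app} is the standard construction of a slow manifold \cite{Ma}, and the use of approximate solutions of high order follows Grenier \cite{Gr}.

Apart from standard facts, the proof relies only on the following result of \cite{DW}. Smooth data for \eqref{SM} give a unique local smooth solution, whose existence time is bounded below in terms of $\|u_0\|_{H^3}$.

\medskip
\noindent{\bf Notation.}
Integrals over $\T^2$ are taken with respect to the normalized measure. We write $\widehat f(k)=\int fe^{-ik\cdot x}$, $\|f\|=\|f\|_{L^2}$, and $\|f\|_{H^s}=\|f\|+\|f\|_{\dot H^s}$. The dot product is bilinear, also for complex vectors, and $(k_1,k_2)^\perp=(-k_2,k_1)$. Put
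\[
T=\frac\pi2,\qquad J=10^6,\qquad J_1=(2J+1)^{J+1}.
\]
We fix $s>1$ and an integer $G\ge1$, and set $L=(48G)!$. The large parameter is a multiple $M$ of $L$, and
\begin{equation}\label{param}
\la=M^A,\qquad P=\la^{40},\qquad K=\la^{95},\qquad N=\la^{100},
\end{equation}
where $A$ is a large integer.

Constants in $\lesssim$, $\sim$, and $O(\cdot)$ may depend on $s$ and $G$ but not on $M$, and $o(1)$ refers to $M\to\infty$. We write $X\lap Y$ or $X=\OO(Y)$ if $|X|\lesssim M^CY$ with an \emph{absolute} exponent $C$, independent of $s$, $G$, and $A$. Only finitely many such exponents occur, and $A$ is chosen large in terms of them. In particular, $A$ is an absolute constant, and $\OO(\la^{-1})$ is $o(1)$. All statements below are for $M$ sufficiently large in terms of $s$ and $G$.

In Section~\ref{sec:freq} we choose the frequencies and classify their resonances. Section~\ref{sec:ode} treats the Hamiltonian system that governs the amplitudes of the packets. Approximate solutions are constructed in Section~\ref{sec:app}, and the linearized equation is estimated in Section~\ref{sec:lin}. The two theorems are proved in Section~\ref{sec:proof}.

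\section{Resonant frequencies and their properties}\label{sec:freq}

\subsection{A chain of rectangles}

The packets will be centered at the frequencies $Nv$, where $v$ runs over a family
\[
V=\{X_0,\dots,X_G,\ Y_1,\dots,Y_G,\ W_1,\dots,W_G\}
\]
of points of $\Z^2$ that does not depend on $M$. Let $(e_v)$ be the standard basis of $\Z^V$, and let $\RR$ be the subgroup generated by
\[
r_j=e_{X_{j-1}}+e_{Y_j}-e_{X_j}-e_{W_j},\qquad 1\le j\le G.
\]
A nontrivial combination $\sum m_jr_j$ has entries $m_j$ at $Y_j$ and $-m_j$ at $W_j$, and at least two nonzero entries among the $X_j$. Therefore the $r_j$ are linearly independent, and
\begin{equation}\label{short}
n\in\RR,\quad |n|_{\ell^1}\le4\quad\Longrightarrow\quad n\in\{0,\pm r_1,\dots,\pm r_G\}.
\end{equation}

\begin{lemm}\label{lem:V}
The points of $V$ can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] $X_{j-1}+Y_j=X_j+W_j$ and $|X_{j-1}|^2+|Y_j|^2=|X_j|^2+|W_j|^2$ for all $j$.
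\item[(ii)] For some $R>0$, we have $|X_0|,|Y_j|<2R$, $|X_G|>R\sqrt G$, and $|v|<2R\sqrt G$ for all $v\in V$. Moreover, $v\cdot v'\ne0$ for all $v,v'\in V$.
\item[(iii)] Let $n\in\Z^V$ and $|n|_{\ell^1}\le2J_1$. If $\sum n_vv=0$, then $n\in\RR$. If $\sum n_v=1$ and $|\sum n_vv|^2=\sum n_v|v|^2$, then $n\in e_{v_0}+\RR$ for some $v_0\in V$.
\end{enumerate}
In particular, the points are distinct.
\end{lemm}

\begin{proof}
Take as parameters $X_0,Y_1,\dots,Y_G\in\R^2$ and $O_1,\dots,O_G\in SO(2)$. Define
\[
o_j=\tfrac12(X_{j-1}+Y_j),\quad h_j=\tfrac12O_j(X_{j-1}-Y_j),\quad X_j=o_j+h_j,\quad W_j=o_j-h_j.
\]
Then (i) holds. Varying $O_G,Y_G,O_{G-1},Y_{G-1},\dots$ in turn shows that $X_0,\dots,X_G,Y_1,\dots,Y_G$ are linearly independent functions of the parameters. Modulo $\RR$, we may always assume that $n_{W_j}=0$ for all $j$. So $\sum n_vv$ vanishes identically only if $n\in\RR$.

Suppose that $\sum n_v=1$ and that $q=|\sum n_vv|^2-\sum n_v|v|^2$ vanishes identically. We show by induction on $G$ that $n\in e_{v_0}+\RR$ for some $v_0$. The case $G=0$ is trivial. Assume that all $n_{W_j}$ vanish, and write $\sum n_vv=k'+aX_G+bY_G$, where $k'$ collects the terms of index less than $G$.

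If $a=0$, the dependence of $q$ on $Y_G$ gives $b^2=b$ and $bk'\equiv0$. Then either $n=e_{Y_G}$, or $b=0$ and the induction hypothesis applies.

If $a\ne0$, the only part of $q$ that depends on $O_G$ is $2a(k'+bY_G+(a-1)o_G)\cdot h_G$. Hence $k'+bY_G+(a-1)o_G\equiv0$. By linear independence, $2b=1-a$ and $n=ae_{X_G}+b(e_{X_{G-1}}+e_{Y_G})$. Then $q=(a^2-1)|h_G|^2$, so $a=\pm1$, and $n$ is $e_{X_G}$ or $e_{W_G}+r_G$. This completes the induction.

No product $v\cdot v'$ vanishes identically, as one sees by taking all the points equal. Thus (iii) and the last assertion of (ii) hold outside the zero sets of finitely many nonzero analytic functions on a connected parameter space.

The inequalities in (ii) hold with $R=1$ near the configuration
\[
|X_0|=|Y_j|=1,\qquad Y_j\perp X_{j-1},\qquad X_j=X_{j-1}+Y_j,\qquad W_j=0,
\]
for which $|X_j|^2=j+1$. Rational parameters are dense, so there is a rational configuration with all the required properties. Multiply it by a common denominator. Distinctness follows from (iii) and \eqref{short}.
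\end{proof}

\subsection{Wave packets}

Given $v_1,\dots,v_4\in V$, consider the equations
\begin{equation}\label{quad}
\ka_1+\ka_3=\ka_2+\ka_4,\qquad v_1\cdot\ka_1+v_3\cdot\ka_3=v_2\cdot\ka_2+v_4\cdot\ka_4 .
\end{equation}
Let $\Omega=\{\ka\in L\Z^2:|\ka|\le M\}$. Unless all four $v_i$ are equal, the integer solutions of \eqref{quad} form a lattice of rank $5$, so there are $\sim M^5$ solutions in $\Omega^4$. Recall that a vector in $\Z^2$ is primitive if its coordinates are coprime.

\begin{lemm}\label{lem:p}
There are vectors $p_v=Pv^\perp+O(\la^{35})$ in $\Z^2$, $v\in V$, such that the following hold with $\Omega_v=\{\ka\in\Omega:p_v+\ka\text{ is primitive}\}$.
\begin{enumerate}
\item[(i)] $\#\Omega_v\sim M^2$. For $(v_1,v_2,v_3,v_4)=(X_{j-1},X_j,Y_j,W_j)$, the system \eqref{quad} has $\sim M^5$ solutions with $\ka_i\in\Omega_{v_i}$.
\item[(ii)] Let $(\xi_v)\in(\Z^2)^V$ be nonzero. Assume either that $|\xi_v|\le\log M$ for all $v$, or that just one $\xi_v$ is nonzero and $|\xi_v|\le\la^3$. Then $|\sum_v\xi_v\cdot p_v|\ge2\la^{20}$.
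\end{enumerate}
\end{lemm}

\begin{proof}
Let $p_v=Pv^\perp+(1,0)+L\pi_v$, where the $\pi_v$ are independent and uniformly distributed in $\{1,\dots,\la^{35}\}^2$. For $\ka\in\Omega$, we have $p_v+\ka\equiv(1,0)$ modulo $L$. A prime $\ell$ dividing both coordinates therefore satisfies $48G<\ell\lesssim P$. So $p_v+\ka$ fails to be primitive with probability at most
\[
\sum_{48G<\ell\lesssim P}(\ell^{-1}+\la^{-35})^2\le\frac2{48G}+O(P\la^{-70})\le\frac1{16G}.
\]
For each $j$, the expected proportion of solutions in $\Omega^4$ that are lost on passing to $\prod_i\Omega_{v_i}$ is then at most $1/(4G)$. By Markov's inequality, with probability at least $\frac12$, at most half of them are lost for every $j$. A given value of one $\ka_i$ occurs in $O(M^3)$ solutions, so this also gives $\#\Omega_v\gtrsim M^2$.

There are $O(\la^6)$ families $(\xi_v)$ in (ii). Each violates the conclusion with probability $O(\la^{20-35})$. Hence (i) and (ii) hold together with positive probability.
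\end{proof}

\subsection{Main modes and control modes}

The control waves come in pairs, indexed by $\nu=(v,\ka,\tau)$ with $v\in V$, $\ka\in\Omega_v$, and $\tau\in\{0,2\}$. Put $q_\nu=p_v+\ka$. The pair $\nu$ has frequencies $c_\nu$ and $c_\nu+q_\nu$, where $c_\nu\in\Z^2$ is to satisfy
\begin{equation}\label{cnu}
|c_\nu+q_\nu|^2-|c_\nu|^2=2Nv\cdot q_\nu-|p_v|^2+\tau,\qquad K\le v\cdot c_\nu\le2K.
\end{equation}
The equation is equivalent to $2(c_\nu-Nv+p_v)\cdot q_\nu=\tau-|\ka|^2$. The right side is even and $q_\nu$ is primitive, so the integer solutions are
\[
c_\nu=c_\nu^0+\ell_\nu q_\nu^\perp,\qquad \ell_\nu\in\Z.
\]
Since $|v\cdot q_\nu^\perp|\sim P$, the inequalities in \eqref{cnu} hold for $\sim K/P=\la^{55}$ consecutive values of $\ell_\nu$. For these values $|c_\nu|\sim K$, because $|c_\nu\cdot q_\nu|\lesssim N\la^{35}=KP$ and $q_\nu/P=v^\perp+o(1)$.

We record space-time frequencies in an abstract group. Let $\GG$ be the abelian group generated by symbols $\cc_\nu$, $\xx_v$, $\pp_v$ and by a copy of $\Z^2\times\Z$, whose elements are written $[\ka,\beta]$. The only relations imposed are $\sum n_v\xx_v=0$ for $n\in\RR$.

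Let $\sigma_v$ be a real affine function of $v$ with $|\sigma_v|\le\la^2$ on $V$. It will be specified in \eqref{sigma}. By Lemma~\ref{lem:V}(i), there is a homomorphism $(k,\omega):\GG\to\Z^2\times\R$ given by
\begin{align*}
\cc_\nu&\mapsto(c_\nu,|c_\nu|^2),&
\xx_v&\mapsto(Nv,N^2|v|^2-\sigma_v),\\
\pp_v&\mapsto(p_v,2Nv\cdot p_v-|p_v|^2),&
[\ka,\beta]&\mapsto(\ka,2N\beta).
\end{align*}
For $\mm\in\GG$, set
\[
\chi_\mm(t,x)=e^{i(k(\mm)\cdot x-\omega(\mm)t)},\qquad D(\mm)=|k(\mm)|^2-\omega(\mm).
\]
The \emph{main modes} attached to $v$ are
\[
\xx_{v,\ka}=\xx_v+[\ka,v\cdot\ka]\quad(\ka\in\Z^2),\qquad \xx_{v,*}=\xx_v-\pp_v.
\]
The \emph{control modes} are $\cc_\nu$ and $\cc_\nu'=\cc_\nu+\xx_{v,\ka}-\xx_{v,*}$, where $\nu=(v,\ka,\tau)$. From the definitions and \eqref{cnu},
\begin{equation}\label{Dres}
D(\xx_{v,\ka})=|\ka|^2+\sigma_v,\quad D(\xx_{v,*})=\sigma_v,\quad D(\cc_\nu)=0,\quad D(\cc'_\nu)=\tau.
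\end{equation}
Main and control modes are called \emph{resonant}, and all other elements of $\GG$ \emph{nonresonant}. An element is \emph{admissible} if it can be written as
\begin{equation}\label{adm}
\mm=\sum_\nu n_\nu\cc_\nu+\sum_v(n_v\xx_v+l_v\pp_v)+[\ka,\beta]
\end{equation}
with
\[
\sum n_\nu+\sum n_v=1,\qquad \sum|n_\nu|+\sum(|n_v|+|l_v|)\le2J_1,\qquad |\ka|,|\beta|\le\la^3.
\]

\begin{prop}\label{prop:nonres}
The $c_\nu$ in \eqref{cnu} can be chosen, independently of $\sigma$, so that $|D(\mm)|\ge\la^{20}$ for every admissible nonresonant $\mm$.
\end{prop}

\begin{proof}
Let $D^0$ denote $D$ with $\sigma=0$. For admissible $\mm$, we have $D(\mm)=D^0(\mm)+O(\la^2)$, and $D^0(\mm)$ is an integer polynomial of degree at most two in the $\ell_\nu$.

Choose the $\ell_\nu$ independently and uniformly in their ranges. By the Schwartz--Zippel lemma, a nonconstant polynomial of this kind takes any given value with probability $O(\la^{-55})$. There are $\OO(\la^9)$ admissible elements, and $9+20<55$. We can therefore fix the $\ell_\nu$ so that $|D^0(\mm)|\ge2\la^{20}$ whenever the polynomial is nonconstant.

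Now let $\mm$ be as in \eqref{adm}, with $|D(\mm)|<\la^{20}$. Then $|D^0(\mm)|<2\la^{20}$, and the polynomial is constant. The coefficient of $\ell_\nu^2$ is $(n_\nu^2-n_\nu)|q_\nu|^2$. For $\nu\ne\nu'$, the coefficient of $\ell_\nu\ell_{\nu'}$ is $2n_\nu n_{\nu'}q_\nu\cdot q_{\nu'}$, and $q_\nu\cdot q_{\nu'}\ne0$ by Lemma~\ref{lem:V}(ii). So either all $n_\nu$ vanish, or one equals $1$ and the others vanish. Put $\mathbf v=\sum n_vv$.

\smallskip
\noindent\underline{Case (a): all $n_\nu$ vanish.} We have $D^0(\mm)=N^2D_2+2ND_1+D_0$, with the integers
\begin{align*}
D_2&=|\mathbf v|^2-\sum n_v|v|^2,\\
D_1&=\sum l_v(\mathbf v-v)\cdot p_v+\mathbf v\cdot\ka-\beta=O(P),\\
D_0&=\Big|\sum l_vp_v+\ka\Big|^2+\sum l_v|p_v|^2=O(P^2).
\end{align*}
Since $P^2=o(N)$, it follows that $D_2=D_1=0$. By Lemma~\ref{lem:V}(iii), $\sum n_v\xx_v=\xx_{v_0}$ and $\mathbf v=v_0$ for some $v_0\in V$. By Lemma~\ref{lem:p}(ii), $D_1=0$ forces $l_v=0$ for $v\ne v_0$, and then $\beta=v_0\cdot\ka$. With $l=l_{v_0}$,
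\[
D_0=l(l+1)|p_{v_0}|^2+2l\,\ka\cdot p_{v_0}+|\ka|^2 .
\]
Hence $l=0$ or $l=-1$. In the second case, Lemma~\ref{lem:p}(ii) gives $\ka=0$. So $\mm$ is $\xx_{v_0,\ka}$ or $\xx_{v_0,*}$.

\smallskip
\noindent\underline{Case (b): $n_\nu=1$ for $\nu=(v_0,\ka_0,\tau)$.} Put $k'=N\mathbf v+\sum l_vp_v+\ka$. The coefficient of $\ell_\nu$ is $2k'\cdot q_\nu^\perp$, so $k'\cdot q_\nu^\perp=0$. Then $N|\mathbf v\cdot q_\nu^\perp|\lesssim P^2$, which gives $\mathbf v\cdot q_\nu^\perp=0$. Since $q_\nu$ is primitive and much longer than $\mathbf v$, we get $\mathbf v=0$. By Lemma~\ref{lem:V}(iii), $\sum n_v\xx_v=0$.

It follows that $k'=mq_\nu$ for an integer $m=O(1)$. Thus $\sum l_vp_v-mp_{v_0}=m\ka_0-\ka=O(\la^3)$. By Lemma~\ref{lem:p}(ii), $l_{v_0}=m$, the other $l_v$ vanish, and $\ka=m\ka_0$. Therefore $\mm=\cc_\nu+m(\cc_\nu'-\cc_\nu)+[0,\beta']$ for some $\beta'\in\Z$, and \eqref{cnu} gives
\[
D^0(\mm)=m(m-1)|q_\nu|^2+m\tau-2N\beta'.
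\]
Hence $\beta'=0$ and $m\in\{0,1\}$, so $\mm$ is a control mode.
\end{proof}

\begin{lemm}\label{lem:int}
Let $\mm_1,\dots,\mm_4$ be resonant, with $\mm_1-\mm_2+\mm_3=\mm_4$. Up to interchanging $\mm_1$ and $\mm_3$, one of the following holds.
\begin{enumerate}
\item[(i)] All four are control modes.
\item[(ii)] $\mm_1,\mm_4$ are control modes and $\mm_2,\mm_3$ are main modes.
\item[(iii)] $\mm_1,\mm_2$ are control modes and $\mm_3,\mm_4$ are main modes. In this case, either $\mm_1=\mm_2$ and $\mm_3=\mm_4$, or the quadruple is
\[
(\cc_\nu',\cc_\nu,\xx_{v,*},\xx_{v,\ka})\quad\text{or}\quad(\cc_\nu,\cc'_\nu,\xx_{v,\ka},\xx_{v,*}),\qquad \nu=(v,\ka,\tau).
\]
\item[(iv)] All four are main modes. If $\mm_i$ is attached to $v_i$, then $e_{v_1}-e_{v_2}+e_{v_3}-e_{v_4}$ is $0$ or some $\pm r_j$. If some $\mm_i$ is of the form $\xx_{v,*}$, then $\{\mm_1,\mm_3\}=\{\mm_2,\mm_4\}$.
\end{enumerate}
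\end{lemm}

\begin{proof}
Comparing the coefficients of the $\cc_\nu$ gives the four cases. In (iii), it also shows that $\mm_1$ and $\mm_2$ belong to the same pair. The remaining assertions follow by comparing the coefficients of the $\pp_v$, and from \eqref{short}.
\end{proof}

\section{A Hamiltonian system of ODEs}\label{sec:ode}

Let $\phi_v$ be the indicator function of $\{\xx_{v,\ka}:\ka\in\Omega_v\}$ divided by $(\#\Omega_v)^{1/2}$, and let $\phi_v^*$ be the indicator function of $\{\xx_{v,*}\}$. The profile of the packet attached to $v$ is the unit vector
\[
\psi_v=2^{-1/2}(\phi_v+\phi_v^*)\in\ell^2(\GG).
\]
Define
\[
\QQ(v_1,v_2,v_3,v_4)=\sum_{\mm_1-\mm_2+\mm_3=\mm_4}\ \prod_{i=1}^4\psi_{v_i}(\mm_i).
\]
By Lemma~\ref{lem:int}(iv), the terms containing some $\xx_{v,*}$ contribute $O(1)$. The other terms correspond to solutions of \eqref{quad}, and each is $\sim M^{-2}$. Consequently,
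\begin{equation}\label{Qsize}
\begin{gathered}
\QQ(v,v,v,v)\sim M^2,\qquad \QQ(v',v',v,v)\lesssim M\quad(v\ne v'),\\
\QQ(X_{j-1},X_j,Y_j,W_j)\sim M.
\end{gathered}
\end{equation}
The lower bound in the first estimate follows from the Cauchy--Schwarz inequality, since $\#(\Omega_v+\Omega_v)\lesssim M^2$. The last estimate is Lemma~\ref{lem:p}(i).

Let $\mu=(g/M)^{1/2}$, with a constant $g$ to be fixed shortly. We study the system
\begin{equation}\label{model}
i\dot b_v=d_v(t)b_v-2\mu^2\sum_{v_1,v_2,v_3}(v_1\cdot v_3)\,\QQ(v_1,v_2,v_3,v)\,b_{v_1}\bar b_{v_2}b_{v_3},\qquad v\in V.
\end{equation}
Lemma~\ref{lem:V}(i) implies $X_{j-1}\cdot Y_j=X_j\cdot W_j$. Together with Lemma~\ref{lem:int}(iv), this shows that \eqref{model} is $i\dot b_v=\partial H/\partial\bar b_v$, where $I_v=|b_v|^2$ and
\[
H=d\cdot I-\frac12I\cdot SI-\sum_j2\gamma_j\Re\big(b_{X_{j-1}}b_{Y_j}\bar b_{X_j}\bar b_{W_j}\big).
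\]
The coefficients are
\begin{gather*}
S_{vv}=2\mu^2|v|^2\QQ(v,v,v,v),\qquad S_{vv'}=4\mu^2(v\cdot v')\QQ(v',v',v,v)\quad(v\ne v'),\\
\gamma_j=4\mu^2(X_{j-1}\cdot Y_j)\QQ(X_{j-1},X_j,Y_j,W_j).
\end{gather*}

Put $\eta=G^{-s}$. By \eqref{Qsize}, $|\gamma_j|/g$ is bounded above and below independently of $g$ and $M$. We fix $g$, depending only on $s$ and $G$, so that $|\gamma_j|\eta^2\ge1$ for all $j$. The matrix $S$ is symmetric, with diagonal entries $\sim M$ and other entries $O(1)$. So all its eigenvalues are positive and $\sim M$.

We want the actions $I_v$ to follow the path
\begin{equation}\label{path}
I^*(t)=\eta\sum_ve_v+\cos^2t\,\Big(e_{X_0}+\sum_je_{Y_j}\Big)+\sin^2t\,\Big(e_{X_G}+\sum_je_{W_j}\Big),
\end{equation}
which satisfies $\dot I^*=-\sin2t\,\sum_jr_j$. To this end, we choose
\[
d(t)=SI^*(t).
\]
Each $d_v$ is then a real affine function of $\cos2t$ with coefficients $O(M)$.

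\begin{prop}\label{prop:ode}
The system \eqref{model} has a solution $b^\circ$ on $[0,T]$ with $|b^\circ_v|^2=I_v^*+O(M^{-1})$. The propagator of the linearization of \eqref{model} along $b^\circ$, between any two times in $[0,T]$, has norm $O(M)$.
\end{prop}

\begin{proof}
Write $b_v=\sqrt{I_v}\,e^{-i\varphi_v}$, $\vartheta_j=r_j\cdot\varphi$, and $\Gamma_j(I)=2\gamma_j(I_{X_{j-1}}I_{Y_j}I_{X_j}I_{W_j})^{1/2}$. Then \eqref{model} becomes
\begin{equation}\label{aa}
\dot I=-\sum_j\Gamma_j(I)\sin\vartheta_j\;r_j,\qquad
\dot\varphi=S(I^*-I)-\sum_j\nabla\Gamma_j(I)\cos\vartheta_j .
\end{equation}
Since $|\Gamma_j(I^*)|\ge2$, there are smooth functions $\vartheta_j^*(t)$, with derivatives $O(1)$, such that
\[
\Gamma_j(I^*)\sin\vartheta_j^*=\sin2t,\qquad \Gamma_j(I^*)\cos\vartheta_j^*\le-1.
\]
The $r_j$ are linearly independent, so there is a smooth $\varphi^*(t)$, with derivatives $O(1)$, such that $r_j\cdot\varphi^*=\vartheta_j^*$. Define
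\[
\widetilde I=I^*-S^{-1}\Big(\dot\varphi^*+\sum_j\nabla\Gamma_j(I^*)\cos\vartheta_j^*\Big).
\]
Then $\widetilde I-I^*=O(M^{-1})$ in $C^1([0,T])$.

Let $(I,\varphi)$ solve \eqref{aa} with data $(\widetilde I(0),\varphi^*(0))$. Put $\iota=I-\widetilde I$, $\delta_j=\vartheta_j-\vartheta_j^*$, and
\[
U_j(t,\delta)=\Gamma_j(I^*)\big(\cos(\vartheta_j^*+\delta)-\cos\vartheta_j^*+\delta\sin\vartheta_j^*\big).
\]
While $|\iota|+|\delta|$ stays below a small constant, we have $U_j(t,\delta_j)\sim\delta_j^2$, $(\partial_tU_j)(t,\delta_j)=O(\delta_j^2)$, and
\begin{align*}
\dot\iota&=\sum_j\partial_\delta U_j(t,\delta_j)\,r_j+O(|\iota|+M^{-1}),\\
\dot\delta_j&=-r_j\cdot S\iota+O(|\iota|+|\delta|+M^{-1}).
\end{align*}
Let $\mathcal H=\frac12\iota\cdot S\iota+\sum_jU_j(t,\delta_j)\sim M|\iota|^2+|\delta|^2$. The leading terms cancel in $\dot{\mathcal H}$, and we are left with
\[
|\dot{\mathcal H}|\lesssim M|\iota|(|\iota|+M^{-1})+|\delta|(|\iota|+|\delta|+M^{-1})\lesssim\mathcal H+M^{-1}.
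\]
Since $\mathcal H(0)=0$, Gronwall's inequality and continuity give $|\iota|\lesssim M^{-1}$ and $|\delta|\lesssim M^{-1/2}$ on $[0,T]$. This proves the first assertion.

Along this solution, \eqref{aa} gives $\dot I,\dot\varphi=O(1)$. Hence $a_j=-\Gamma_j(I)\cos\vartheta_j$ satisfies $a_j\sim1$ and $\dot a_j=O(1)$. A solution $(I',\varphi')$ of the linearized system, with $\vartheta'_j=r_j\cdot\varphi'$, obeys
\[
\dot I'=\sum_ja_j\vartheta_j'r_j+O(|I'|),\qquad \dot\varphi'=-SI'+O(|I'|+|\vartheta'|).
\]
By the same cancellation, $\mathcal H'=I'\cdot SI'+\sum_ja_j(\vartheta'_j)^2$ satisfies $|\dot{\mathcal H}'|\lesssim\mathcal H'$. For data of size one at any time, we get $\mathcal H'\lesssim M$ on $[0,T]$. Then $|I'|\lesssim1$ and $|\dot\varphi'|\lesssim M$, which proves the second assertion.
\end{proof}

\section{Approximate solutions}\label{sec:app}

\subsection{The control waves}

Define real numbers $h_v^0,h_v^1=\OO(1)$ by
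\[
d_v(t)=\sum_{\ka\in\Omega_v}|\ka|^2\psi_v(\xx_{v,\ka})^2-h_v^0-h_v^1\cos2t,
\]
and put $h_v(t)=h_v^0+h_v^1e^{-2it}$. Let $Z^c(t)$ be the function on $\GG$, supported on the control modes, given by
\[
Z^c_{\cc_\nu}=\la^3,\qquad Z^c_{\cc'_\nu}=\alpha_\nu e^{-i\tau t},
\]
where, for $\nu=(v,\ka,\tau)$,
\begin{equation}\label{alpha}
\frac{4v\cdot c_\nu}N\,\la^3\alpha_\nu=(\#\Omega_v)^{-1/2}\times
\begin{cases}\la+h_v^0,&\tau=0,\\ h_v^1,&\tau=2.\end{cases}
\end{equation}
By \eqref{cnu} and \eqref{Dres}, $|Z^c_\mm|\lesssim\la^3$ and $i\dot Z^c_\mm=D(\mm)Z^c_\mm$. We now specify
\begin{equation}\label{sigma}
\sigma_v=\la+\frac4N\sum_\mm v\cdot k(\mm)\,|Z^c_\mm|^2.
\end{equation}
This is affine in $v$, independent of $t$, and $\OO(\la)$, as required. The objects $p_v$, $c_\nu$, $d_v$, and $Z^c$ were all chosen without reference to $\sigma$.

Let $\MM_v=\{\xx_{v,\ka}:|\ka|\le\la^2\}\cup\{\xx_{v,*}\}$. The effect of the dispersion and of the control waves on these modes is described by the operator
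\begin{equation}\label{Tv}
(\mathcal T_v(t)y)_\mm=D(\mm)y_\mm-\frac4{N^2}\sum k(\mm_1)\cdot k(\mm_3)\,Z^c_{\mm_1}\overline{Z^c_{\mm_2}}\,y_{\mm_3}
\end{equation}
on $\ell^2(\MM_v)$. The sum is over the control modes $\mm_1,\mm_2$ for which $\mm_3=\mm-\mm_1+\mm_2$ is resonant. By Lemma~\ref{lem:int}(iii), such an $\mm_3$ lies in $\MM_v$.

For real vectors, let $\phi\otimes\phi'$ be the operator $y\mapsto(\phi'\cdot y)\phi$. Let $\Lambda_v^{\rm in}$ multiply the coordinate $\xx_{v,\ka}$ by $|\ka|^2$ when $\ka\in\Omega_v$, and all other coordinates by $0$. Define $\Lambda_v^{\rm out}$ in the same way for $\ka\notin\Omega_v$. Put
\begin{align*}
\LL_v&=\la(1-\phi_v\otimes\phi_v^*-\phi_v^*\otimes\phi_v)+\Lambda_v^{\rm out},\\
\mathcal K_v(t)&=\Lambda_v^{\rm in}-h_v(t)\,\phi_v\otimes\phi_v^*-\overline{h_v(t)}\,\phi_v^*\otimes\phi_v.
\end{align*}

\begin{lemm}\label{lem:T}
We have $\mathcal T_v(t)=\LL_v+\mathcal K_v(t)+\OO(\la^{-1})$, where the error is a polynomial in $e^{\pm2it}$ whose coefficients are measured in operator norm. The operator $\LL_v$ is real and symmetric, with norm $O(\la^4)$. Its kernel is spanned by $\psi_v$, and $\LL_v\ge\la$ on $\psi_v^\perp$. Finally, $\mathcal K_v=\OO(1)$ and $\psi_v\cdot\mathcal K_v(t)\psi_v=d_v(t)$.
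\end{lemm}

\begin{proof}
The terms of the sum in \eqref{Tv} are listed in Lemma~\ref{lem:int}(iii). Since $k(\mm)=Nv+O(P)$, the diagonal terms contribute $\la-\sigma_v+\OO(\la P/N)$ by \eqref{sigma}. In view of \eqref{Dres}, the diagonal part of $\mathcal T_v$ is $\la+\Lambda_v^{\rm in}+\Lambda_v^{\rm out}$, up to this error.

In the off-diagonal terms, $k(\mm_1)\cdot k(\mm_3)=Nv\cdot c_\nu\,(1+O(P/K))$. By \eqref{alpha}, they contribute
\[
-(\la+h_v)\,\phi_v\otimes\phi_v^*-(\la+\overline{h_v})\,\phi_v^*\otimes\phi_v+\OO(\la P/K).
\]
This proves the first assertion. The operator $\LL_v$ vanishes on $\phi_v+\phi_v^*$, equals $2\la$ on $\phi_v-\phi_v^*$, and equals $\la+\Lambda_v^{\rm out}$ on the orthogonal complement of these two vectors. The last identity is the definition of $h_v$.
\end{proof}

\subsection{Construction to high order}

Call the control modes and the elements of the supports of the $\psi_v$ \emph{letters}. A \emph{word of length $\ell$}, for odd $\ell$, is an alternating sum $\mm_1-\mm_2+\dots+\mm_\ell$ of letters. Let $\MM$ be the set of words of length at most $J_1$. Then $\#\MM=\OO(1)$, and every element of $\MM$ is admissible and has $|k(\mm)|\lesssim N$. The main modes in $\MM$ belong to $\bigcup_v\MM_v$. For a finitely supported function $Z$ on $\GG$, write
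\[
z[Z]=N^{-1}\sum_\mm Z_\mm\chi_\mm .
\]
We denote by $F'(z)$ the real-linear derivative of $F$ at $z$.

\begin{prop}\label{prop:app}
There is a smooth $Z:[0,T]\to\C^\MM$ such that $\widetilde z=z[Z]$ has the following properties.
\begin{enumerate}
\item[(i)] $\|(i\partial_t+\Delta)\widetilde z-F(\widetilde z)\|\le N^{-1000}$ on $[0,T]$.
\item[(ii)] $Z=\mu\sum_vb_v\psi_v+Z^c+Z'$, where $|b_v|^2=I_v^*+o(1)$, $Z'=\OO(\la^{-1})$, and $\dot b,\dot Z'=\OO(1)$. For nonresonant $\mm$, we have $Z'_\mm=\OO(\la^{-11})$.
\item[(iii)] Let $t_0\in[0,T]$, $v\in V$, and $\theta\in\{1,i\}$. There is a smooth function $E=\sum_{\mm\in\MM}E_\mm(t)\chi_\mm$ with $E_\mm=\OO(1)$ such that
\[
E_\mm(t_0)=\theta\psi_v(\mm)+\OO(\la^{-1}),\qquad \|(i\partial_t+\Delta-F'(\widetilde z))E\|\le N^{-1}\ \text{ on }[0,T].
\]
\end{enumerate}
\end{prop}

\begin{proof}
\underline{Step 1: the equations for the amplitudes.}
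Let
\[
F_J(z)=2\bar z\sum_{n=0}^{J-1}(-|z|^2)^n\,\nabla z\cdot\nabla z,
\]
so that $F-F_J=(-|z|^2)^JF$. Expand $F_J(z[Z])$ using $\chi_\mm\chi_{\mm'}=\chi_{\mm+\mm'}$, $\overline{\chi_\mm}=\chi_{-\mm}$, and $\nabla\chi_\mm=ik(\mm)\chi_\mm$. This gives $F_J(z[Z])=z[\mathcal F(Z)]$, where $\mathcal F$ has degree $2J+1$ and cubic part
\begin{equation}\label{cubic}
-\frac2{N^2}\sum_{\mm_1-\mm_2+\mm_3=\mm}k(\mm_1)\cdot k(\mm_3)\,Z_{\mm_1}\overline{Z_{\mm_2}}Z_{\mm_3}.
\end{equation}
For $Z$ supported in $\MM$, the terms of higher degree carry an additional factor $N^{-2}$ for each additional pair of amplitudes. We have
\begin{equation}\label{resid}
(i\partial_t+\Delta)z[Z]-F_J(z[Z])=z\big[i\dot Z-DZ-\mathcal F(Z)\big].
\end{equation}

Consider the equation $i\dot Z=DZ+\mathcal F(Z)$ restricted to the components in $\MM$. Decompose
\begin{equation}\label{decomp}
Z=\mu\sum_vb_v\psi_v+Z^c(t)+\zeta+\xi^{(1)}+\la^{-10}\xi^{(2)}.
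\end{equation}
Here $\zeta$ is supported on the control modes, $\xi^{(1)}$ is supported on the main modes and orthogonal to every $\psi_v$, and $\xi^{(2)}$ is supported on the nonresonant elements. Put $a=(b,\zeta)$ and $\xi=(\xi^{(1)},\xi^{(2)})$.

We regard all expressions as polynomial maps in $a,\bar a,\xi,\bar\xi,e^{\pm2it}$. We say that such a map is $\OO(\epsilon)$ if its degree is bounded by an absolute constant and the sum of the moduli of its coefficients is $\lap\epsilon$. There are $\OO(1)$ variables, so it is enough to bound each coefficient.

Since $Z^c=\OO(\la^3)$, we have $\mathcal F=\OO(\la^9)$. In the resonant components, the following terms of $\mathcal F$ are $\OO(\la^{-1})$:
\begin{itemize}
\item the terms of degree at least five, which are $\OO(N^{-2}\la^{15})$;
\item the cubic terms that contain $\xi^{(2)}$, which are $\OO(\la^{6-10})$;
\item the terms of type (i) in Lemma~\ref{lem:int}, which are $\OO((K/N)^2\la^9)$;
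\item the terms of type (ii), and those of type (iii) that contain $\zeta$, which are $\OO((K/N)\la^3)$.
\end{itemize}
The other terms of type (iii) combine with $D$ to give the operators $\mathcal T_v$. The terms of type (iv) are $\OO(1)$, and in them $k(\mm_1)\cdot k(\mm_3)/N^2=v_1\cdot v_3+O(P/N)$.

By Lemma~\ref{lem:T}, the system therefore takes the form
\begin{equation}\label{slowfast}
\dot a=\mathcal X(t,a,\xi),\qquad i\dot\xi=\LL\xi+\mathcal Y(t,a,\xi),
\end{equation}
where $\LL$ acts on $\xi^{(1)}$ by the $\LL_v$ and on $\xi^{(2)}$ by $D$. We have $\mathcal X=\OO(1)$ and
\begin{equation}\label{X0}
\mathcal X(t,a,0)=\mathcal X^\circ(t,a)+\OO(\la^{-1}),
\end{equation}
where $\dot a=\mathcal X^\circ$ stands for \eqref{model} together with $i\dot\zeta=D\zeta$. The two components of $\mathcal Y$ are $\OO(1)$ and $\OO(\la^{19})$. By Lemma~\ref{lem:T} and Proposition~\ref{prop:nonres}, $\LL^{-1}$ has norm at most $\la^{-1}$ on the first component and $\la^{-20}$ on the second. Hence
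\begin{equation}\label{gain}
\LL^{-1}=\OO(\la^{-1}),\qquad \LL^{-1}\mathcal Y=\OO(\la^{-1}).
\end{equation}

\smallskip
\noindent\underline{Step 2: elimination of $\xi$.}
Define polynomial maps $\Psi_n(t,a)$ by $\Psi_0=0$ and
\[
\Psi_{n+1}=\LL^{-1}\Big(i\partial_t\Psi_n+i\,\partial_a\Psi_n\,\mathcal X(t,a,\Psi_n)-\mathcal Y(t,a,\Psi_n)\Big),\qquad 0\le n\le J,
\]
where $\partial_a$ is the real differential. By \eqref{gain}, $\Psi_1=\OO(\la^{-1})$. On subtracting consecutive formulas, \eqref{gain} and $\mathcal X=\OO(1)$ give inductively
\[
\Psi_{n+1}-\Psi_n=\OO(\la^{-n-1}).
\]
The operators $\LL_v$, $\mathcal T_v$ and the projections onto $\psi_v^\perp$ are diagonal outside the set of letters. Therefore $\Psi_n$ is supported on words of length at most $(2J+1)^n$. In particular, when $\xi=\Psi_J$, the function $\mathcal F(Z)$ is supported in $\MM$, and nothing is lost by restricting to $\MM$.

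Let $a(t)=O(1)$ solve
\begin{equation}\label{reduced}
\dot a=\mathcal X(t,a,\Psi_J(t,a)),
\end{equation}
and put $\xi=\Psi_J(t,a)$. The first equation in \eqref{slowfast} then holds exactly. The error in the second is $\LL(\Psi_{J+1}-\Psi_J)=\OO(N^2\la^{-J-1})$. Since $z[Z]=\OO(\la^3/N)$, the contribution of $F-F_J$ is smaller still. By \eqref{resid},
\begin{equation}\label{Res}
(i\partial_t+\Delta)z[Z]-F(z[Z])=\mathrm{Res}(t,a(t)),
\end{equation}
where $\mathrm{Res}(t,a)$ and $\partial_a\mathrm{Res}(t,a)$ are $\OO(N\la^{-J})$ in $L^2$ for $a=O(1)$.

\smallskip
\noindent\underline{Step 3: choice of the solution.}
By \eqref{X0}, the right side of \eqref{reduced} is $\mathcal X^\circ+\OO(\la^{-1})$ as a polynomial map. The equation $\dot a=\mathcal X^\circ$ has the solution $a^\circ=(b^\circ,0)$, and its linearized propagator is $O(M)$ by Proposition~\ref{prop:ode}.

Let $a$ solve \eqref{reduced} with $a(0)=a^\circ(0)$. While $|a-a^\circ|\le1$, Duhamel's formula gives
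\[
\sup|a-a^\circ|\lap\la^{-1}+\sup|a-a^\circ|^2.
\]
By continuity, $a$ exists on $[0,T]$ and $a-a^\circ=\OO(\la^{-1})$. This proves (i) and (ii).

The linearization of \eqref{reduced} along $a$ differs by $\OO(\la^{-1})$ from that of $\mathcal X^\circ$ along $a^\circ$. By Duhamel's formula again, its propagator is $\OO(1)$. Now vary the solution of \eqref{reduced} by replacing $b_v(t_0)$ with $b_v(t_0)+r\theta/\mu$, and let $E$ be the derivative of $Nz[Z]$ with respect to $r\in\R$ at $r=0$. Then (iii) follows by differentiating \eqref{decomp} and \eqref{Res}.
\end{proof}

\section{Linearized estimates}\label{sec:lin}

This section is devoted to the following estimate.

\begin{prop}\label{prop:lin}
Let $0<T'\le T$, and let $z$ be a smooth solution of \eqref{zeq} on $[0,T']$ with
\begin{equation}\label{boot}
\sup_{0\le t\le T'}\|z(t)-\widetilde z(t)\|_{C^4}\le N^{-3}.
\end{equation}
If $w$ is smooth and
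\begin{equation}\label{lin}
i\partial_tw+\Delta w=F'(z)w+f,
\end{equation}
then
\[
\sup_{0\le t\le T'}\|w(t)\|\lap\|w(0)\|+\int_0^{T'}\|f(t)\|\,dt.
\]
\end{prop}

Denote the right side by $\Theta$, and put $\WW(t)=\sup_{0\le t'\le t}\|w(t')\|$. We call a quantity \emph{acceptable} if it is
\[
\OO\big(\Theta\WW(t)+\la^{-1}\WW(t)^2\big)+O\Big(\int_0^t\WW(t')^2\,dt'\Big).
\]
No power of $M$ is allowed in the last term. It suffices to show that $\|w(t)\|^2$ is acceptable. Indeed, we may then take the supremum in time, absorb the terms $\WW(t)^2$ on the left, and apply Gronwall's inequality.

\subsection{Energy and symplectic identities}

Let $z^c=z[Z^c]$, and let $z^m$ be the part of $\widetilde z$ that comes from the main modes. By Proposition~\ref{prop:app}(ii) and \eqref{boot},
\begin{equation}\label{zbounds}
\begin{gathered}
\|\nabla^jz^c\|_{L^\infty}\lap\la^{3-5j}N^{j-1},\quad \|\nabla^j(z-z^c)\|_{L^\infty}\lap N^{j-1}\qquad(0\le j\le2),\\
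\|\nabla^j(z-z^c-z^m)\|_{L^\infty}\lap\la^{-5}N^{j-1}\qquad(j=1,2).
\end{gathered}
\end{equation}
In particular, $\nabla z=\OO(1)$ and $\rho=1+\OO(\la^6N^{-2})$. Explicitly,
\begin{equation}\label{Fprime}
F'(z)w=\mathbf A\cdot\nabla w+2\rho^2(\nabla z\cdot\nabla z)(\bar w-\bar z^2w),\qquad \mathbf A=4\rho\bar z\nabla z.
\end{equation}
Let $\mathbf A_0=4\overline{z^c}\,\nabla(z^c+z^m)$. By \eqref{zbounds},
\[
N\|\mathbf A\|_{L^\infty}+\|\nabla\mathbf A\|_{L^\infty}\lap\la^3,\qquad
N\|\mathbf A-\mathbf A_0\|_{L^\infty}+\|\nabla(\mathbf A-\mathbf A_0)\|_{L^\infty}\lap1 .
\]
Writing $\mathbf A\cdot\nabla w=\operatorname{div}(\mathbf Aw)-(\operatorname{div}\mathbf A)w$, and similarly for $\mathbf A-\mathbf A_0$, we obtain
\begin{align}
\|\langle\nabla/N\rangle^{-1}F'(z)w\|&\lap\la^3\|w\|,\label{crude}\\
\|\langle\nabla/N\rangle^{-1}(F'(z)w-\mathbf A_0\cdot\nabla w)\|&\lap\|w\|,\label{fine}
\end{align}
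where $\langle\nabla/N\rangle$ has symbol $(1+|k|^2/N^2)^{1/2}$.

We use the well-known covariant form of the linearized equation; compare \cite{CSU,McG}. For $\alpha=t,1,2$, let $\mathcal D_\alpha=\partial_\alpha-2\rho\bar z\,\partial_\alpha z$. Then
\[
\partial_\alpha(\rho^2w_1\bar w_2)=\rho^2\big(\mathcal D_\alpha w_1\,\bar w_2+w_1\overline{\mathcal D_\alpha w_2}\big).
\]
Because $z$ solves \eqref{zeq}, a direct computation turns \eqref{lin} into
\[
i\mathcal D_tw+(\mathcal D_1^2+\mathcal D_2^2)w=2\rho^2\big((\nabla z\cdot\nabla z)\bar w-|\nabla z|^2w\big)+f.
\]
Integration by parts now gives
\begin{equation}\label{energy}
\frac d{dt}\|\rho w\|^2=4\Im\int\rho^4(\nabla z\cdot\nabla z)\bar w^2+2\Im\int\rho^2f\bar w.
\end{equation}
Likewise, for two solutions $w_1,w_2$ of \eqref{lin} with forcing terms $f_1,f_2$,
\begin{equation}\label{sympl}
\Big|\frac d{dt}\Im\int\rho^2w_1\bar w_2\Big|\le\|f_1\|\|w_2\|+\|w_1\|\|f_2\|.
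\end{equation}

For $\mm\in\GG$, define $w_\mm(t)=\int w\overline{\chi_\mm}=e^{i\omega(\mm)t}\widehat w(t,k(\mm))$. Then
\begin{equation}\label{wm}
i\dot w_\mm=D(\mm)w_\mm+(F'(z)w+f)_\mm .
\end{equation}
The components of $w$ along the packets are controlled by duality.

\begin{lemm}\label{lem:bright}
For $v\in V$ and $0\le t\le T'$, we have $|\sum_\mm\psi_v(\mm)w_\mm(t)|\lap\Theta+\la^{-1}\WW(t)$.
\end{lemm}

\begin{proof}
Take $E$ from Proposition~\ref{prop:app}(iii) with $t_0=t$. By \eqref{boot} and \eqref{Fprime},
\[
\|(F'(z)-F'(\widetilde z))E\|\lap N^{-3}\|E\|_{H^1}\lap N^{-2}.
\]
So $E$ solves \eqref{lin} with a forcing term of norm $O(N^{-1})$. By \eqref{sympl},
\[
\Big|\Im\int\rho^2w\bar E\,(t)\Big|\lap\Theta+N^{-1}\WW(t).
\]
The integral equals $\bar\theta\sum_\mm\psi_v(\mm)w_\mm(t)+\OO(\la^{-1}\WW(t))$. Taking $\theta=1$ and $\theta=i$ proves the lemma.
\end{proof}

We return to \eqref{energy}. By Proposition~\ref{prop:app}(ii) and \eqref{boot},
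\[
\nabla z=i\mu\sum_vv\,b_v\sum_\mm\psi_v(\mm)\chi_\mm+\OO(\la^{-1})\quad\text{in }L^\infty .
\]
In this sum, the modes $\xx_{v,\ka}$ contribute $O(\mu M)$ and the modes $\xx_{v,*}$ contribute $O(\mu)$. Since $\mu^2M=g$, every product in $\nabla z\cdot\nabla z$ that involves the latter part is $O(1)$, and its contribution to \eqref{energy} is acceptable. After complex conjugation, it remains to show that $\int_0^t\mathcal I_{v,v'}\,dt'$ is acceptable for all $v,v'\in V$, where
\begin{equation}\label{Ivv}
\mathcal I_{v,v'}(t)=M^{-3}\,\overline{b_vb_{v'}}\sum_{\ka\in\Omega_v,\ \ka'\in\Omega_{v'}}\ \sum_{k_1+k_2=k(\nn)}e^{i\omega(\nn)t}\,\widehat w(k_1)\widehat w(k_2)
\end{equation}
and $\nn=\xx_{v,\ka}+\xx_{v',\ka'}$. Here we used $\mu^2(\#\Omega_v\,\#\Omega_{v'})^{-1/2}\sim M^{-3}$. We split the sum according to the size of
\[
\Phi=|k_1|^2+|k_2|^2-\omega(\nn).
\]

\subsection{Nonresonance case}

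Consider the terms with $|\Phi|\ge\la^4/2$. Since $|\omega(\nn)|\lesssim N^2$, they satisfy
\begin{equation}\label{Philow}
|\Phi|\gtrsim\la^4\big(1+(|k_1|+|k_2|)/N\big).
\end{equation}
With $\widetilde f=F'(z)w+f$, we have
\[
\Big(i\frac d{dt}-\Phi\Big)\big(e^{i\omega(\nn)t}\widehat w(k_1)\widehat w(k_2)\big)
=e^{i\omega(\nn)t}\Big(\widehat{\widetilde f}(k_1)\widehat w(k_2)+\widehat w(k_1)\widehat{\widetilde f}(k_2)\Big).
\]
Divide by $\Phi$ and integrate by parts in time. For each of the $\OO(1)$ pairs $(\ka,\ka')$, apply the Cauchy--Schwarz inequality in $k_1$. The boundary terms and the terms containing $\dot b$ are $\OO(\la^{-4}\WW^2)$. By \eqref{crude} and \eqref{Philow}, the terms containing $\widetilde f$ are $\OO(\la^{-1}\WW^2+\Theta\WW)$. So this part is acceptable.

\subsection{Resonance case I}

Consider the terms with $|\Phi|<\la^4/2$ and $v\ne v'$. Fix $k_1$ and $k_2$. Then $\ka+\ka'$ is determined. Moreover, $\omega(\nn)$ is a constant plus $2N(v\cdot\ka+v'\cdot\ka')$, and $\la^4<N$. So the integer $v\cdot\ka+v'\cdot\ka'$ is determined as well. Since $v\ne v'$, the vector $\ka$ lies on a fixed line, and there are $O(M)$ choices of $(\ka,\ka')$.

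For each $k_1$ there are $O(M^2)$ possible values of $k_2$, and conversely. By Schur's test, this part of \eqref{Ivv} is
\[
O(M^{-3}\cdot M\cdot M^2\,\|w\|^2)=O(\|w\|^2).
\]
Its time integral is acceptable.

\subsection{Resonance case II}

Finally, consider the terms with $|\Phi|<\la^4/2$ and $v=v'$. Write $k_j=Nv+\ka_j$. Then $\ka_1+\ka_2=\ka+\ka'$, so
\[
\nn=\xx_{v,\ka_1}+\xx_{v,\ka_2},\qquad \Phi=|\ka_1|^2+|\ka_2|^2+2\sigma_v .
\]
In particular, $|\ka_1|,|\ka_2|\le\la^2$. Put $y=(w_\mm)_{\mm\in\MM_v}$. The frequencies $k(\mm)$, $\mm\in\MM_v$, are distinct, so $|y|\le\|w\|$, where $|\cdot|$ is the $\ell^2$ norm. This part of \eqref{Ivv} equals
\[
\bar b_v^2\ y\cdot\mathcal By
\]
for a real symmetric matrix $\mathcal B$ that does not depend on $t$ and has norm $\OO(1)$. We will use the spectral gap of $\LL_v$.

By \eqref{wm} and \eqref{fine}, for $\mm\in\MM_v$,
\begin{equation}\label{yeq}
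i\dot y_\mm=D(\mm)y_\mm-\frac4{N^2}\sum_{\mm_1,\mm_2}k(\mm_1)\cdot k(\mm_3)\,Z^\flat_{\mm_1}\overline{Z^c_{\mm_2}}\,w_{\mm_3}+\OO(\|w\|+\|f\|),
\end{equation}
where $\mm_3=\mm-\mm_1+\mm_2$ and the error is measured in $\ell^2(\MM_v)$. Here $\mm_2$ runs over the control modes and $\mm_1$ over the resonant elements of $\MM$. The function $Z^\flat$ equals $Z^c$ on the control modes and $Z$ on the main modes.

There are $\OO(1)$ pairs $(\mm_1,\mm_2)$. For each of them, $\mm_3$ is admissible, $|k(\mm_3)|\lesssim N$, and the map $\mm\mapsto k(\mm_3)$ is injective. This lets us estimate all the sums below in $\ell^2(\MM_v)$. We distinguish three kinds of terms.
\begin{itemize}
\item If $\mm_3$ is resonant and $\mm_1$ is a main mode, then $\mm_3$ is a control mode by Lemma~\ref{lem:int}. The coefficient of $w_{\mm_3}$ is $\OO(\la^3K/N)$, and the term can be included in the error.
\item If $\mm_3$ is resonant and $\mm_1$ is a control mode, the terms combine with $D(\mm)y_\mm$ to give $\mathcal T_vy$. By Lemma~\ref{lem:T}, this is $\LL_vy+\OO(\|w\|)$.
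\item If $\mm_3$ is nonresonant, then $|D(\mm_3)|\ge\la^{20}$ by Proposition~\ref{prop:nonres}.
\end{itemize}

Write the terms of the third kind as $\sum\varkappa\,w_{\mm_3}$. The coefficients $\varkappa=\varkappa_{\mm,\mm_1,\mm_2}(t)$ and their time derivatives are $\OO(\la^3)$. Define
\[
\widetilde y_\mm=y_\mm-\sum\frac{\varkappa\,w_{\mm_3}}{D(\mm_3)}.
\]
Then $|\widetilde y-y|\lap\la^{-17}\|w\|$, and hence $|\LL_v(\widetilde y-y)|\lap\la^{-13}\|w\|$. By \eqref{wm} and \eqref{crude},
\[
i\frac d{dt}\sum\frac{\varkappa\,w_{\mm_3}}{D(\mm_3)}=\sum\varkappa\,w_{\mm_3}+\OO\big(\la^{-14}(\|w\|+\|f\|)\big).
\]
Let $\Pi$ be the orthogonal projection onto $\psi_v^\perp$, which commutes with $\LL_v$, and put $y'=\Pi\widetilde y$. We conclude from \eqref{yeq} that
\begin{equation}\label{yprime}
i\dot y'=\LL_vy'+\OO(\|w\|+\|f\|).
\end{equation}

By Lemma~\ref{lem:bright}, $|y-y'|\lap\Theta+\la^{-1}\WW$. So replacing $y\cdot\mathcal By$ with $y'\cdot\mathcal By'$ makes an acceptable error. Define
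\[
\mathcal C=\int_0^\infty e^{-r\LL_v}\,\Pi\mathcal B\Pi\,e^{-r\LL_v}\,dr .
\]
By Lemma~\ref{lem:T}, $\mathcal C=\OO(\la^{-1})$ and $\LL_v\mathcal C+\mathcal C\LL_v=\Pi\mathcal B\Pi$. Since $\LL_v$ is symmetric, \eqref{yprime} gives
\[
y'\cdot\mathcal By'=i\frac d{dt}(y'\cdot\mathcal Cy')+\OO\big(\la^{-1}\|w\|(\|w\|+\|f\|)\big).
\]
Multiply by $\bar b_v^2$ and integrate by parts in time. Since $\dot b_v=\OO(1)$, the result is acceptable. This completes the proof of Proposition~\ref{prop:lin}. \qed

\section{Proof of the norm inflation}\label{sec:proof}

\subsection{The exact solution}

\begin{prop}\label{prop:exact}
The smooth solution $z$ of \eqref{zeq} with $z(0)=\widetilde z(0)$ exists on $[0,T]$ and satisfies \eqref{boot} with $T'=T$.
\end{prop}

\begin{proof}
Assume \eqref{boot} on some interval $[0,T']$. There $z$ is uniformly small and $\|z\|_{C^4}\le N^4$. By the local existence theorem quoted in the introduction and a continuity argument, it suffices to improve \eqref{boot}. Note also that $\|\widetilde z\|_{H^6}\le N^6$.

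We first bound $z$ in $H^6$. The function $\partial_t^3z$ solves \eqref{lin} with
\[
f=\partial_t^3(F(z))-F'(z)\partial_t^3z .
\]
This expression involves only the derivatives $\partial_t^m\nabla^lz$ with $m\le2$ and $l\le1$, and their conjugates. Use \eqref{zeq} to replace time derivatives by space derivatives. Then $f$ and $\partial_t^3z-(i\Delta)^3z$ become finite sums of products of a smooth function of $z$ and space derivatives of $z,\bar z$. Each derivative has order between $1$ and $5$, and the total order is $8$ or $6$, respectively. At most one factor has order $5$, so
\[
\|f\|+\|\partial_t^3z-(i\Delta)^3z\|\lesssim N^{28}\|z\|_{H^5}.
\]
Proposition~\ref{prop:lin} now gives
\[
\sup_{[0,T']}\|z\|_{H^6}\le N^{30}\Big(1+\sup_{[0,T']}\|z\|_{H^5}\Big).
\]
Since $\|z\|_{H^5}\lesssim\|z\|_{H^4}^{1/2}\|z\|_{H^6}^{1/2}\lesssim N^2\|z\|_{H^6}^{1/2}$, we obtain $\|z\|_{H^6}\le N^{65}$ on $[0,T']$.

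Next let $w=z-\widetilde z$, so that $w(0)=0$ and $\|w\|_{H^6}\le N^{66}$. Taylor's formula and $\nabla z=\OO(1)$ give
\[
|F(z)-F(\widetilde z)-F'(z)w|\lap(|w|+|\nabla w|)^2 .
\]
By the Sobolev and interpolation inequalities,
\[
\|w\|_{C^1}\|w\|_{H^1}\lesssim\|w\|_{H^3}\|w\|_{H^1}\lesssim\|w\|^{4/3}\|w\|_{H^6}^{2/3}\le N^{44}\|w\|^{4/3}.
\]
Put $\WW(t)=\sup_{[0,t]}\|w\|$. Propositions~\ref{prop:app}(i) and~\ref{prop:lin}, applied on $[0,t]$, yield
\[
\WW(t)\le N^{-999}+N^{46}\WW(t)^{4/3}.
\]
By continuity, $\WW(T')\le2N^{-999}$. Therefore
\[
\|w\|_{C^4}\lesssim\|w\|_{H^{11/2}}\lesssim\|w\|^{1/12}\|w\|_{H^6}^{11/12}\lesssim N^{-20},
\]
which improves \eqref{boot}.
\end{proof}

\subsection{Growth of the norm}

Identify $\R^3$ with $\C\times\R$. The solution $z$ of Proposition~\ref{prop:exact} corresponds to the smooth Schr\"odinger map
\[
u=Q+(2\rho z,-2\rho|z|^2)
\]
on $[0,T]$, and
\begin{equation}\label{Linf}
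\sup|u-Q|\lap\la^3N^{-1}.
\end{equation}

Let $z^b=z[\mu\sum_vb_v\psi_v]$. Its spatial frequencies are distinct, and those attached to $v$ equal $Nv+O(P)$. Hence
\[
\|z^b(t)\|_{\dot H^s}^2=\mu^2N^{2s-2}(\Sigma(t)+o(1)),\qquad \Sigma(t)=\sum_v|v|^{2s}I_v^*(t).
\]
The control waves have frequency $\sim\la^{-5}N$, so Proposition~\ref{prop:app}(ii) gives
\[
\|\widetilde z-z^b\|_{H^s}\lap(\la^{3-5s}+\la^{-1})N^{s-1}=o(\mu N^{s-1}).
\]

The difference $u-Q-(2z,0)$ is a smooth function of $z$ that vanishes to second order at $0$. At $t=0$ we have $z=\widetilde z$, which is $\OO(\la^3/N)$ in $L^\infty$ and has frequencies $O(N)$. By the chain rule and interpolation, the difference is $\OO(\la^6N^{s-2})$ in $H^s$ at that time.

At $t=T$, we have $\|u-Q-(2\widetilde z,0)\|\lap\la^6N^{-2}$ by Proposition~\ref{prop:exact}. For a lower bound on the norm, we may restrict to a ball of radius $O(N)$ containing the frequencies of $\widetilde z$. In this way we obtain
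\begin{equation}\label{norms}
\begin{aligned}
\|u(0)\|_{\dot H^s}&=2\mu N^{s-1}\big(\Sigma(0)^{1/2}+o(1)\big),\\
\|u(T)\|_{\dot H^s}&\ge2\mu N^{s-1}\big(\Sigma(T)^{1/2}-o(1)\big).
\end{aligned}
\end{equation}
The same computation with $1$ in place of $s$ gives
\begin{equation}\label{smallE}
\|\nabla u(0)\|\lesssim\mu\sim M^{-1/2}.
\end{equation}

By Lemma~\ref{lem:V}(ii), \eqref{path}, and $\eta=G^{-s}$,
\[
\Sigma(0)\le(G+1)(2R)^{2s}+\eta(3G+1)(2R)^{2s}G^s\le6G(2R)^{2s},\qquad \Sigma(T)\ge R^{2s}G^s .
\]
Thus, for all large $M$,
\begin{equation}\label{ratio}
\|u(T)\|_{\dot H^s}\ge2^{-s-2}G^{(s-1)/2}\,\|u(0)\|_{\dot H^s}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Set
\[
s_0=1+\frac1{200A},
\]
where $A$ is the absolute constant in \eqref{param}. Let $1<s<s_0$ and $\eps>0$. Fix $G$ so that the factor in \eqref{ratio} exceeds $4\eps^{-2}$. By \eqref{norms},
\[
\|u(0)\|_{\dot H^s}\sim M^{-\frac12+100A(s-1)}\longrightarrow0\qquad(M\to\infty).
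\]
Let $n$ be the largest integer with $n^s\|u(0)\|_{\dot H^s}\le\eps/2$. As $M\to\infty$, we have $n\to\infty$ and $n^s\|u(0)\|_{\dot H^s}\to\eps/2$.

Consider the solution $u^{(n)}$ of \eqref{scal} on $[0,t_*]$, where $t_*=T/n^2$. On the torus, this rescaling multiplies $\dot H^s$ norms by $n^s$ and preserves \eqref{Linf}. So for large $M$, we have $t_*<\eps$, $|u^{(n)}-Q|<\eps$, and
\[
\|u^{(n)}(0)-Q\|_{H^s}<\eps,\qquad \|u^{(n)}(t_*)-Q\|_{H^s}\ge4\eps^{-2}n^s\|u(0)\|_{\dot H^s}>\eps^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $s>1$ and $\eps>0$. Fix $G$ so that the factor in \eqref{ratio} exceeds $2\eps^{-1}$, and fix $n$ with $t_*=T/n^2<\eps$. Now let $M\to\infty$. By \eqref{Linf} and \eqref{smallE}, $\|u^{(n)}(0)-Q\|_{H^1}\to0$. By \eqref{Linf} and \eqref{norms}, the $L^2$ norm of $u^{(n)}(0)-Q$ is negligible compared with its $\dot H^s$ norm. The conclusion for $u^{(n)}$ follows from \eqref{ratio}.
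\end{proof}

\end{document}
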